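# An isospin bound on the $h_1^{q,\bar q}(x,Q^2)$ distributions stronger than the Soffer inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that positivity and isospin symmetry imply $|2h_1^u-h_1^d|\le 2u_+-d_+$, where $q_+=(q+\Delta q)/2$, with a similar result for antiquarks. This bound holds for three colors and is strictly stronger than the Soffer inequality. In particular it lowers the limit on $|h_1^u-h_1^d|$ from $u_++d_+$ to $u_+$. We prove that it is optimal under these assumptions, and we discuss its consequences for models and tensor charges. It is preserved by the full leading-order $Q^2$ evolution and, for valence distributions, at next-to-leading order. For the sea at that order we give a sufficient condition, and we show that some condition is needed even for the Soffer inequality.

---

At leading twist, the quarks of a given flavor in the proton are described by three functions of the momentum fraction $x$ and the scale $Q^2$. They are the unpolarized distribution $q$, the helicity distribution $\Delta q$ and the transversity distribution $h_1^q$ [1]. The densities of quarks with helicity equal or opposite to that of the proton are

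$$q_\pm=\tfrac12\,(q\pm\Delta q).\tag{1}$$

The integral of $h_1^q-h_1^{\bar q}$ over $x$ is the tensor charge $\delta q$. From here on, $\Delta u$ and $\Delta d$ denote the axial charges when they appear next to tensor charges. Being chiral-odd, $h_1^q$ is the least known of the three functions, so much use is made of the positivity conditions

$$q_-\ge0,\qquad |h_1^q|\le q_+ ,\tag{2}$$

the second of which is the Soffer inequality [2]. We call a quark or antiquark flavor, or a linear combination of flavors, *admissible* if its three distributions obey eq. (2).

The early work on this bound is reviewed in ref. [3]. Its stability under evolution was established at leading order (LO) in refs. [4,5] and studied at next-to-leading order (NLO) in refs. [5,6,7]. It has since been imposed or tested in extractions of transversity [8] and extended to spin-3/2 targets [9]. The scheme changes which respect it have also been characterized [10]. In all these works the bound applies to one flavor at a time. Stronger inequalities were found by Pobylitsa and Polyakov [11], but only for an infinite number of colors $N_c$, using the spin-flavor symmetry of the mean field.

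The quark model suggests that eq. (2) leaves something out. With an SU(6) wave function and one-quark profiles $\varphi,\Delta\varphi,\delta\varphi$, one has

$$u=2\varphi,\quad d=\varphi,\quad \Delta u=-4\Delta d=\tfrac43\Delta\varphi,\quad h_1^u=-4h_1^d=\tfrac43\delta\varphi .\tag{3}$$

In the bag model the profiles obey $\varphi+\Delta\varphi=2\delta\varphi$ [1,3], so transversity is as large as a single quark allows. Yet $h_1^u$ stays below $u_+$ by $\varphi/3$. We shall see that this gap is required by isospin.

Our main result is the following. *If isospin is exact, then under the positivity assumption that leads to eq. (2), the combination $2u-d$ is admissible:*

$$\boxed{\;|2h_1^u-h_1^d|\le 2u_+-d_+\;},\qquad 2u_-\ge d_- .\tag{4}$$

*For antiquarks, $2\bar d-\bar u$ is admissible:*

$$|2h_1^{\bar d}-h_1^{\bar u}|\le 2\bar d_+-\bar u_+,\qquad 2\bar d_-\ge\bar u_- .\tag{5}$$

*Together with eq. (2) for $d$, $\bar u$ and the heavier flavors, these are all the constraints that positivity, isospin, parity and angular momentum conservation impose on the quark and antiquark distributions at a given $x$.*

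The idea of classifying the spectator system by its flavor multiplet is due to Nachtmann, who obtained $2u\ge d$ in this way [12]. The inequalities $2u_\pm\ge d_\pm$ are a direct transcription of his argument. What we add is the interference between helicity states, which gives the transversity bounds. We have not found these in the literature.

To prove the result, let $b_{f\lambda}$ remove a quark of flavor $f=u,d$, helicity $\lambda$ and momentum fraction $x$ from a nucleon $N=p,n$ of helicity $\Lambda$. Consider the $16\times16$ matrix

$$\mathcal M^{Nf,N'f'}_{\Lambda\lambda,\Lambda'\lambda'}=\langle N\Lambda|\,b^\dagger_{f\lambda}\,b_{f'\lambda'}\,|N'\Lambda'\rangle ,\tag{6}$$

summed over color and transverse momentum. It is the matrix of scalar products of the states $b_{f\lambda}|N\Lambda\rangle$, so it is positive semidefinite. This is the assumption behind eq. (2). It holds in the parton model, and with any isospin-invariant regulator that keeps the scalar product positive. Like eq. (2), it can receive corrections of order $\alpha_s$ in the $\overline{\rm MS}$ scheme [13].

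Take first $N=N'=p$ and $f=f'=q$, and order the helicities as $(\Lambda\lambda)=(++),(+-),(-+),(--)$. Parity and the conservation of angular momentum along the nucleon direction give the familiar block [2]

$$M[q]=\begin{pmatrix}q_+&0&0&h_1^q\\0&q_-&0&0\\0&0&q_-&0\\h_1^q&0&0&q_+\end{pmatrix}.\tag{7}$$

Its eigenvalues are $q_+\pm h_1^q$ and $q_-$. It is linear in the distributions, so a combination $X$ of flavors is admissible exactly when $M[X]\ge0$.

The Soffer inequality uses only this block. But $\mathcal M$ also contains the proton-neutron transition elements, and isospin determines them. The operator $b_f^\dagger b_{f'}$ has an isoscalar and an isovector part, so there are two invariant flavor structures. Identifying the labels $p\leftrightarrow u$ and $n\leftrightarrow d$, we may write

$$\mathcal M^{Nf,N'f'}=A\,\delta_{Nf}\,\delta_{N'f'}+B\,\delta_{NN'}\,\delta_{ff'},\tag{8}$$

where $A$ and $B$ are matrices in helicity space. The element $(pd,pd)$ gives $B=M[d]$, and the element $(pu,pu)$ gives $A+B=M[u]$.

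Now $\delta_{Nf}\delta_{N'f'}=2\Pi_0$, where $\Pi_0$ projects on the flavor vector $(pu+nd)/\sqrt2$, that is, on spectators of isospin zero. With $\Pi_1=1-\Pi_0$, eq. (8) becomes

$$\mathcal M=M[2u-d]\;\Pi_0+M[d]\;\Pi_1 .\tag{9}$$

The two projectors are orthogonal. Hence $\mathcal M\ge0$ if and only if $2u-d$ and $d$ are both admissible, which proves eq. (4). Antiquarks form the doublet $(\bar d,-\bar u)$, and the same argument gives eq. (5).

Conversely, take any distributions for which $2u-d$ and $d$ are admissible, and define $\mathcal M$ by eq. (9). It is positive and commutes with the symmetries, and so does its square root. The columns of $\sqrt{\mathcal M}$ are then spectator states with the correct transformation laws, and they reproduce the given distributions. Antiquarks, heavier flavors and gluons can be treated separately, because their removal leaves spectators of different baryon number or flavor. So no further inequality follows from our assumptions, and the proof is complete.

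Since $u=\frac12(2u-d)+\frac12d$, the Soffer inequality for $u$ follows from eq. (4) and the one for $d$. The converse is false. In the plane $(h_1^u,h_1^d)$, eq. (2) allows the rectangle with corners $(\pm u_+,\pm d_+)$. Eq. (4) leaves only the parallelogram with corners $\pm(u_+,d_+)$ and $\pm(u_+-d_+,-d_+)$. The ratio of their areas is $1-d_+/(2u_+)$, which is one half when $u_+=d_+$.

Writing $h_1^u$ in terms of the two independent quantities $2h_1^u-h_1^d$ and $h_1^d$ gives the optimal bound on any linear combination,

$$|\alpha h_1^u+\beta h_1^d|\le\tfrac12|\alpha|\,(2u_+-d_+)+\left|\beta+\tfrac12\alpha\right|d_+ .\tag{10}$$

For $\alpha\beta<0$ this lies below the Soffer value by $d_+\min(|\alpha|,2|\beta|)$. For the isovector distributions we obtain

$$|h_1^u-h_1^d|\le u_+,\qquad |h_1^{\bar u}-h_1^{\bar d}|\le\bar d_+ ,\tag{11}$$

in place of $u_++d_+$ and $\bar u_++\bar d_+$.

The excluded region is the one of practical interest, because fits and models give $h_1^u>0>h_1^d$. For these signs eq. (4) reads

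$$h_1^u\le u_+-\tfrac12\left(d_++|h_1^d|\right).\tag{12}$$

Thus the choice $h_1^u=u_+$, $h_1^d=-d_+$, which saturates both Soffer inequalities with the expected signs, is impossible wherever $d_+>0$.

Some examples show how tight the bound is. For eq. (3) the three distributions of $2u-d$ are $3\varphi$, $3\Delta\varphi$ and $3\delta\varphi$, so the bag model saturates eq. (4) at every $x$. In ref. [3] the relation $\Delta u=u-d$ is used to infer $|h_1^u|\le1$ at $x\simeq0.4$ and $Q^2=4\ {\rm GeV}^2$. By eq. (11), the same input gives $|h_1^u-h_1^d|\le1$.

For a nucleon without antiquarks, integration over $x$ yields

$$|2\delta u-\delta d|\le\tfrac12\,(3+2\Delta u-\Delta d),\qquad |\delta u-\delta d|\le1+\tfrac12\Delta u .\tag{13}$$

The Melosh-rotated values are $\Delta u=1$, $\Delta d=-1/4$, $\delta u=7/6$ and $\delta d=-7/24$ [3,14]. With them both sides of the first inequality equal $21/8$. The limit on the isovector charge, whose value is $35/24$, drops from $15/8$ to $3/2$. When a sea is present the integrals of $q_+$ diverge at small $x$, and one can bound only truncated integrals or higher moments.

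The large-$N_c$ result is also recovered. In terms of isoscalar and isovector distributions, the first inequality in eq. (4) is

$$\frac{u+d}{3}+(\Delta u-\Delta d)+\left[u-d+\frac{\Delta u+\Delta d}{3}\right]\ \ge\ 2\left|\,h_1^u-h_1^d+\left[\frac{h_1^u+h_1^d}{3}\right]\right| .\tag{14}$$

The terms in square brackets are of relative order $1/N_c$. Dropping them gives the transversity bound of ref. [11], and $2u_-\ge d_-$ gives its helicity bound in the same way. Those bounds, of which the second is known to fail in nature [11], are therefore limits of inequalities that hold at $N_c=3$ and need no mean field.

The proof extends in three directions. First, if isospin is broken, the states $b_{u\lambda}|p\Lambda\rangle+b_{d\lambda}|n\Lambda\rangle$ still have a positive matrix of scalar products. Eq. (4) then holds exactly with $2u-d$ replaced by $\frac12(u^p+d^n)+{\rm Re}\,T$. Here $T$ is the transition distribution, which equals $u-d$ in the symmetric limit. Violations of eq. (4) are thus limited by the size of isospin breaking.

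Second, eqs. (8) and (9) do not depend on the meaning of the helicity labels, which may be enlarged to include transverse momenta or positions. So the one-flavor positivity bounds on transverse-momentum-dependent and generalized distributions [15] also hold for $2u-d$. For the Sivers function, with $m_N$ the nucleon mass,

$$\frac{|k_T|}{m_N}\left|2f_{1T}^{\perp u}-f_{1T}^{\perp d}\right|\le 2f_1^u-f_1^d .\tag{15}$$

Third, in the flavor SU(3) limit the spectators belong to $8\otimes\bar3=\bar3\oplus6\oplus\overline{15}$, as in the unpolarized analysis of ref. [12]. Then $M[q]=\sum_R w_R(q)M_R$ with $M_R\ge0$. The weights obey $\sum_Rw_R(q)=1$ and, by Schur's lemma, $\sum_qw_R(q)=\dim R/8$.

Removing an $s$ quark from the proton leaves hypercharge $5/3$, which occurs only in the $\overline{15}$. Removing a $u$ or $d$ quark leaves hypercharge $2/3$, where the $\bar3$ has isospin 0 and the $6$ has isospin 1. The weights for $(u,d,s)$ are therefore $(\frac38,0,0)$, $(\frac14,\frac12,0)$ and $(\frac38,\frac12,1)$. Solving for the $M_R$ shows that $8u-4d-s$, $2d-s$ and $s$ are admissible in this limit.

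We now ask whether the new bounds survive the $Q^2$ evolution. Let $t=\ln Q^2$ and $a=\alpha_s/2\pi$. Through NLO, in the usual $\overline{\rm MS}$ scheme, each quark or antiquark flavor obeys [6,16,17,18]

$$\frac{dq_\pm}{dt}=P\otimes q_\pm+\bar P\otimes\bar q_\mp+\Phi_\pm,\qquad \frac{dh_1^q}{dt}=P_h\otimes h_1^q+\bar P_h\otimes h_1^{\bar q}.\tag{16}$$

The source $\Phi_\pm$ collects the gluon and pure-singlet terms, and it is the same for all quarks and antiquarks. The kernels $\bar P$ and $\bar P_h$ and the pure-singlet terms start at order $a^2$. The singular terms at $z=1$ are identical in $P$ and $P_h$.

The coefficients of $2u-d$ add up to one, and so do those of $2\bar d-\bar u$. Each of these combinations $X$ therefore obeys eq. (16) just as a single flavor does, with $\bar X$ its charge conjugate. Setting $F_\pm=X_+\pm h_1^X$, we get

$$\begin{aligned}\frac{dF_\pm}{dt}&=\frac{P+P_h}{2}\otimes F_\pm+\frac{P-P_h}{2}\otimes F_\mp+\Phi_++\bar P\otimes\bar X_-\pm\bar P_h\otimes h_1^{\bar X},\\ \frac{dX_-}{dt}&=P\otimes X_-+\Phi_-+\bar P\otimes\bar X_+ .\end{aligned}\tag{17}$$

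Admissibility of $X$ means that $F_+$, $F_-$ and $X_-$ are non-negative.

We use the kinetic argument of ref. [5] in the following form. *Let a vector $F$ obey $dF/dt=\mathcal K\otimes F+J$. Suppose that all entries of $\mathcal K$ are non-negative for $z<1$, and that the terms $1/(1-z)_+$ and $\delta(1-z)$ occur only on the diagonal. If $F(t_0)\ge0$ and $J\ge0$ for $x\ge x_0$, then $F(t)\ge0$ for $x\ge x_0$ and $t\ge t_0$.*

To see this, delete $\mathcal K$ on $1-\epsilon<z<1$ and replace each $1/(1-z)_+$ there by $\ln\epsilon\;\delta(1-z)$. Adding a large multiple of $\delta(1-z)$ times the unit matrix makes the kernel non-negative, and only rescales the evolution operator by a positive number. The time-ordered exponential is therefore a matrix of non-negative measures. As $\epsilon\to0$, its Mellin moments with $N\ge2$ converge to those of the true evolution operator $E$. By the Hausdorff moment theorem, $E$ is non-negative too. The claim follows from $F(t)=E(t,t_0)\otimes F(t_0)+\int_{t_0}^t dt'\,E(t,t')\otimes J(t')$, which involves only momentum fractions above $x$.

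At LO one has, for $z<1$ and with $C_F=4/3$,

$$P+P_h=aC_F\frac{(1+z)^2}{1-z},\qquad P-P_h=aC_F(1-z).\tag{18}$$

The kernels involving gluons are non-negative for every choice of helicities [16]. Form a vector from the two gluon densities and from $F_\pm$ and $X_-$ for $X=2u-d,\ d,\ 2\bar d-\bar u,\ \bar u$ and the heavier flavors. The quark densities that feed the gluons are non-negative combinations of its components, so the kinetic argument applies with $J=0$. *If all the bounds hold at $Q_0^2$ and the gluon densities are non-negative there, the full LO evolution preserves them at every $Q^2>Q_0^2$.*

At NLO we need the signs of the two-loop kernels, which were read from plots in refs. [5,6]. We shall prove that for $0<z<1$, any $a>0$ and $3\le n_f\le6$ flavors,

$$P\ge|P_h|+\bar P_h+aC_F(1-z),\qquad \bar P_h\ge0,\qquad \bar P\le0 .\tag{19}$$

Put $L=-\ln z$, $c=\cosh L$ and $\sigma=\sinh L$. For $N_c=3$ the kernels of refs. [6,17] can be written as

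$$\begin{aligned}
P_h&=aC_F\left[\frac{2z}{1-z}(1+aR)-\frac a6(1-z)\right],\\
P-P_h&=aC_F(1-z)+a^2C_F\,D,\\
\bar P_h&=\frac29a^2\left[1-z+\frac{4z}{1+z}S_2\right],\\
\bar P&=-\frac49a^2\,\frac{1+z^2}{1+z}\,G,
\end{aligned}\tag{20}$$

where $K=\frac{67}6-\frac{\pi^2}2-\frac59n_f>2.8$ and

$$\begin{aligned}
R&=K+\tfrac32L^2-\left(\tfrac72-\tfrac13n_f\right)L+\tfrac83L\ln(1-z),\\
D&=(1-z)\left(R+\tfrac{27}2-\tfrac23n_f\right)+\left(\tfrac53z-1\right)L-\tfrac23(1+z)L^2,\\
S_2&=\int_0^L\ell\,\tanh(\ell/2)\,d\ell,\qquad G=S_2-L\left(1+\frac1c\right)+\frac{2\sigma}{c}.
\end{aligned}\tag{21}$$

As a check, the order-$a^2$ part of $\int_0^1(P-\bar P-P_h+\bar P_h)\,dz$ is $C_F\left(\frac{181}{24}-\frac{13}{36}n_f\right)$. This agrees with the two-loop anomalous dimension of the tensor charge [6].

From $L\le2\sinh(L/2)=(1-z)/\sqrt z$, and the same inequality with $z\to1-z$, we get $zL^2\le1-z$ and $-L\ln(1-z)\le\frac12$. Minimizing over $L$ then gives

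$$R\ge K-\tfrac43-\tfrac16\left(\tfrac52\right)^2>0 .$$

In $D$ we use $\frac53z-1\ge-(1-z)$ and $(1+z)L^2\le(1-z)(L^2+2)$, and find

$$\frac{D}{1-z}\ \ge\ K+\tfrac{65}6-\tfrac23n_f+\tfrac56L^2-\left(\tfrac92-\tfrac13n_f\right)L\ \ge\ 2.8+\tfrac{65}6-4-\tfrac{147}{40}\ >\ 5 .\tag{22}$$

Since $R>0$, we have $2P_h\ge-\frac13a^2C_F(1-z)$. Combined with eq. (22), this gives $P-|P_h|\ge C_F(1-z)\left(a+\frac{14}3a^2\right)$.

Next, $0\le S_2\le\frac12L^2\tanh(L/2)$, where $\tanh(L/2)=(1-z)/(1+z)$. Also $\cosh w\ge1+w^2/2\ge\sqrt2\,w$. Hence

$$\frac{4zS_2}{1+z}\le(1-z)\,\frac{L^2}{2\cosh^2(L/2)}\le1-z ,$$

so that $0\le\bar P_h\le\frac13a^2C_F(1-z)$. This proves the first two inequalities in eq. (19).

For the third, $G$ vanishes at $L=0$ and

$$\frac{dG}{dL}=\frac{c-1}{\sigma c^2}\left[L(c^2+c+1)-\sigma(c+2)\right].\tag{23}$$

We have $3(c^2+c+1)\ge(c+2)^2$ for $c\ge1$, and a comparison of power series gives $L(c+2)\ge3\sigma$. The bracket is therefore non-negative, so $G\ge0$ and eq. (19) is proved.

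For a valence combination $X-\bar X$, the source $\Phi_\pm$ cancels in eq. (17). The remaining kernels are $\frac12[P\pm(P_h-\bar P_h)]$, $P$ and positive multiples of $-\bar P$. All are non-negative by eq. (19). *So if the valence distributions obey eq. (4) at $Q_0^2$, they obey it at every higher scale under NLO evolution, for any value of the coupling.* The hypothesis holds in particular for an admissible input without antiquarks. The same proof covers the valence Soffer inequality.

To include the sea, let $k=aC_F(1-z)$. By eq. (19), the kernels $\frac12(P\pm P_h-k)$ and $P-k$ are still non-negative, so the terms containing $k$ can be moved into $J$. *At NLO, a combination $X$ which is admissible for $x\ge x_0$ at $Q_0^2$ remains so as long as, for $x\ge x_0$,*

$$k\otimes X_++\Phi_++\bar P\otimes\bar X_-\ \ge\ \left|\bar P_h\otimes h_1^{\bar X}\right|,\qquad k\otimes X_-+\Phi_-+\bar P\otimes\bar X_+\ \ge\ 0 .\tag{24}$$

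The terms of order $a$ in eq. (24) are non-negative when $X$ is admissible and the gluon densities are non-negative. The condition can then fail only where terms of order $a^2$ overcome them.

Some such condition is unavoidable, already for eq. (2). The pure-singlet kernel which turns a quark into a quark of another flavor with the same helicity is [17,18]

$$P^S_{++}=\frac{a^2}{3}\left[\frac{20}{9z}-1+5z-\frac{56}9z^2-\left(8z+\frac83z^2\right)L-2(1+z)L^2\right].\tag{25}$$

Near $z=1$ it equals $-\frac13a^2(1-z)+O\big((1-z)^2\big)$. Take at $Q_0^2$ the input $u_+=(1-x)^3$, with all other distributions zero. It satisfies every bound in this paper, yet

$$\left.\frac{ds_+}{dt}\right|_{t_0}=P^S_{++}\otimes u_+=-\frac{a^2}{60}(1-x)^5\left[1+O(1-x)\right].\tag{26}$$

So for $x$ close to 1, $s_+$ is negative just above $Q_0^2$, and the Soffer inequality fails. Adding gluons and other non-strange distributions that fall like $(1-x)^5$ or faster changes eq. (26) only by $O\big((1-x)^6\ln^2(1-x)\big)$.

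The NLO stability stated in refs. [3,5] therefore cannot hold for every flavor and every admissible input in the $\overline{\rm MS}$ scheme. This does not conflict with the numerical study of particular inputs in ref. [7]. Nor does it conflict with ref. [19], where the quark-quark kernels were examined in the singlet and non-singlet combinations. We make no claim about the evolution beyond NLO.

Finally, the new bound is simple to use. A fit that enforces eq. (2) through hyperbolic tangents [8] need only parametrize $2h_1^u-h_1^d$ and $h_1^d$, in place of $h_1^u$ and $h_1^d$. By eq. (10), the charge-weighted combination $4h_1^u-h_1^d$ that enters pion production on a proton is limited by $4u_+-d_+$ instead of $4u_++d_+$. Eq. (11) applies directly to the isovector distribution computed in lattice QCD. A recent analysis with lattice input favors a more negative $h_1^d$ and a larger $h_1^u$ at large $x$ [20], which is the direction restricted by eq. (12). We have not compared the bound numerically with existing fits, and this is the natural next step.
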